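\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{exas}[equation]{Examples}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Lc{\mathcal{L}}
\def\Hc{\mathcal{H}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Wc{\mathcal{W}}
\def\gen{\mathfrak{g}}
\def\len{\mathfrak{l}}
\def\men{\mathfrak{m}}
\def\nen{\mathfrak{n}}
\def\sen{\mathfrak{s}}
\def\scf{\mathfrak{sc}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\on{\operatorname}
\def\res{\on{res}}
\def\Yt{Y^{\on{top}}}
\def\bu{\bullet}
\def\pf{\noindent{\sl Proof: }}

\title{Superconformal anomalies and a Hartogs theorem for supercharges}
\author{Claude}
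\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gelfand--Fuks cohomology of the derived enhancement of a superconformal
algebra classifies the actions of conformal supergravity and the superconformal
anomalies. We compute it in dimensions $4$ and $6$. In particular, we prove that
six-dimensional $(2,0)$ conformal supergravity has an action, unique up to a
factor, and exactly two anomalies, and that every $(1,0)$ anomaly polynomial has
a unique superconformal completion. The method is a theorem on removable
singularities on the cone of square-zero supercharges.
\end{abstract}

\section*{Introduction}

A theorem of Gelfand and Fuks explains why the Virasoro algebra has one central
charge: the Lie algebra of formal vector fields on the line has one cohomology
class in degree $3$. In dimension $d\geq 3$ the conformal algebra is too small to
account for the anomalies in this way. Kapranov \cite{K} found its missing part
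in cohomological degree $1$, where it parametrizes deformations of the conformal
structure. He expected the supersymmetric version to matter for field theory.
Such a version, a dg-Lie algebra $\Lc$, was constructed by Hahner, Raghavendran,
Saberi and Williams \cite{HRSW}. They identified it with the Weyl multiplet of
conformal supergravity and left the study of its anomalies open. The
Gelfand--Fuks cohomology $H^\bu_{GF}(\Lc)$ contains:

\begin{itemize}
\item $H^d_{GF}$, the gauge invariant local functionals of the multiplet, that
is, the {\em actions} of conformal supergravity.
\item $H^{d+1}_{GF}$, the solutions of the Wess--Zumino consistency condition
modulo counterterms, that is, the superconformal {\em anomalies}.
\end{itemize}

The aim of this paper is to find these spaces for $d=4$ and $d=6$, together with
the relative cohomology of $\Lc$ in all degrees. The dimensions are as follows
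(Theorem \ref{thm:main}):
\[
\begin{array}{l|ccc|cc}
& \multicolumn{3}{c|}{d=4} & \multicolumn{2}{c}{d=6}\\
\text{supersymmetry} & \Nc=1 & \Nc=2 & \Nc=3 & (1,0) & (2,0)\\ \hline
\text{actions} & 1&1&1&2&1\\
\text{anomalies} & 3&3&1&4&2
\end{array}
\]
With more supersymmetry, $H^\bu_{GF}(\Lc)$ is the singular cohomology of the
variety of topological supercharges.

In dimension $6$ we show that an anomaly is determined by its anomaly polynomial,
and we find which polynomials occur (Theorem \ref{thm:poly}). For $(1,0)$ all of
them do. For $(2,0)$ only the combinations of the two polynomials familiar from
M5-branes do. We also prove the formula of C\'ordova, Dumitrescu and Intriligator
for the $a$-anomaly (Theorem \ref{thm:a}).

\vskip .2cm

Without supersymmetry, Weyl anomalies were classified by Deser--Schwimmer
\cite{DeS} and Boulanger \cite{Bou}. Some entries of our table are known in
physics. For $d=4$, $\Nc=1,2$, see \cite{BPT,Ku}. The two $(1,0)$ actions were
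constructed, and shown to be the only ones, by Butter, Kuzenko, Novak and Theisen
\cite{BKNT}. For $(2,0)$, uniqueness and a part of the action were obtained in
\cite{BNT}, and the field equations in \cite{KT}, where the construction of the
full action is left as a problem. The relations between six-dimensional Weyl
anomalies and anomaly polynomials were derived by field theory arguments in
\cite{CDI1,CDI2}. To my knowledge, neither the existence of the complete $(2,0)$
action nor the classification of the nonlinear anomalies in dimension $6$ had
been proved.

\vskip .2cm

As in \cite{K}, the guide is the theorem of Hartogs, but we apply it on a
different space. The ghosts of supersymmetry are commuting variables. So the
cochains of $\Lc$ form a complex of sheaves on the space of supercharges,
supported on the cone $Y$ of supercharges of square zero. At a generic point of
$Y$ the algebra $\Lc$ becomes an ordinary Lie algebra of vector fields (or zero),
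and the theorem of Gelfand and Fuks applies. The question is which classes extend
across the singular strata. We show that a stratum is removable if the number of
supercharges surviving on it exceeds twice the number of surviving translations.
For the few other strata the obstructions can be found by hand.

Cones of this kind were used in the cohomology of finite-dimensional Lie
superalgebras by Gruson \cite{Gr} and Duflo--Serganova \cite{DuS}, and for
invariants of rigid supersymmetry in \cite{BH,MSX}. That the four-dimensional
central charges become Gelfand--Fuks classes after a holomorphic twist is
explained in \cite{BW,W}.

\vskip .2cm

By conformal supergravity we mean the nonlinear theory defined by $\Lc$, with
functionals expanded formally around flat superspace. The existence proofs give
no component formulas. The four-dimensional $\Nc=4$ Weyl multiplet has a scalar
of weight $0$, and our result for $\Nc=4$ is not a statement about that multiplet.

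\section{Theorems of Cartan and Gelfand--Fuks}

\paragraph{Equivariant cohomology.}
We work over $\CC$. Let $G$ be a reductive group with Lie algebra $\gen$. A
{\em $G$-complex} is a complex $(X,\delta)$, bounded below, with an algebraic
action of $G$ and anticommuting contractions $\iota_a$. These depend linearly and
equivariantly on $a\in\gen$, and $[\delta,\iota_a]$ is the action of $a$. A
{\em $G$-algebra} is a commutative dg-algebra with a compatible structure of this
kind. An element is {\em horizontal} if all $\iota_a$ kill it, and {\em basic} if
it is also invariant. We put $P_G=S^\bu(\gen^*)^G$, with $\gen^*$ in degree $2$,
and write $H_G(X)$ for the cohomology of the Cartan complex
$(S^\bu(\gen^*)\otimes X)^G$. The following is standard, see \cite[Ch.~4--6]{GS}.

\begin{thm}\label{thm:cartan}
(a) There is a spectral sequence
$(S^\bu(\gen^*)\otimes H^\bu(X))^G\Rightarrow H_G(X)$. In particular, $H_G$
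respects quasi-isomorphisms.

(b) If $X$ is a module over a $G$-algebra with a connection, then $H_G(X)$ is the
cohomology of the basic subcomplex, and $P_G$ acts through the curvature.

(c) If $G$ is connected and $N(T)$ is the normalizer of a maximal torus, then
$H_G(X)=H_{N(T)}(X)$.
\end{thm}

\paragraph{Vector fields.}
Let $W_n$ be the Lie algebra of polynomial vector fields on $V=\CC^n$. The
projection $W_n\to\gl(V)$ is a connection on its cochain algebra. The curvature
is, up to sign, the map $V\otimes(S^2V^*\otimes V)\to\gl(V)$ which differentiates
a quadratic vector field along a constant one. Let $c_1,\dots,c_n$ be its Chern
forms. We use the Gelfand--Fuks theorem in the following form \cite[\S 2.2]{F}.

\begin{thm}\label{thm:GF}
The monomials in $c_1,\dots,c_n$ of cohomological degree $\leq 2n$ form a basis
of the space of relative cochains $C^\bu(W_n,\gl_n)$.
\end{thm}

\section{The local superconformal algebra}

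\paragraph{Supertranslations.}
A {\em supertranslation algebra} $\nen=\Sigma\oplus V$ consists of two
finite-dimensional spaces and a map $\gamma:S^2\Sigma\to V$. It is
{\em nondegenerate} if $\gamma(q,-)\neq 0$ for $q\neq 0$. Let
$\gen\subset\gl(\Sigma)\oplus\gl(V)$ be the Lie algebra preserving $\gamma$, and
let $Y\subset\Sigma$ be the subscheme $\gamma(\lambda,\lambda)=0$.

\begin{exas}\label{ex:n}
(a) ($d=6$, supersymmetry $(\Nc,0)$.) Let $\dim U=4$ and let $E$ be symplectic of
dimension $2\Nc$. Put
\[
\Sigma=U\otimes E,\qquad V=\Lambda^2U,\qquad G=GL(U)\times Sp(E).
\]

(b) ($d=4$.) Let $\dim U_\pm=2$ and $\dim E=\Nc$. Put
\[
\Sigma=(U_+\otimes E)\oplus(U_-\otimes E^*),\quad V=U_+\otimes U_-,\quad
G=GL(U_+)\times GL(U_-)\times SL(E).
\]
In both cases $\gamma$ is the evident contraction and $\gen=\on{Lie}G$.
\end{exas}

Let $\lambda,\theta$ be two sets of coordinates on $\Sigma$, and $x$ coordinates
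on $V$. Consider the dg-algebra
\[
A=\Oc(Y)\otimes\Lambda[\theta]\otimes\CC[x],\qquad
D\lambda=0,\quad D\theta=\lambda,\quad Dx=\gamma(\lambda,\theta).
\]
We give $\lambda,\theta,x$ the {\em degrees} $0,-1,-2$ and the {\em weights}
$1,1,2$. The sum of degree and weight is the {\em $\lambda$-degree}.

\begin{Defi}[{\cite[\S2]{HRSW}}]
The {\em local superconformal algebra} of $\nen$ is the dg-Lie algebra
$\Lc=\Lc(\nen)=\on{Der}(A)$, with differential $[D,-]$.
\end{Defi}

We define $H^\bu_{GF}(\Lc)$ as the dual of the Chevalley--Eilenberg homology of
$\Lc$. The weight is given by an inner derivation, so only weight $0$
contributes. In \cite{HRSW} the cohomological grading is the $\lambda$-degree and
the parity is the weight modulo $2$. This makes no difference in weight $0$.

The algebra $\Lc$ contains $\nen\rtimes\gen$. Here $V$ acts by translations of
$x$ (suitably normalized), and $Q\in\Sigma$ acts by $\theta\mapsto -Q$,
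$x\mapsto\gamma(Q,\theta)$.

\paragraph{Hamiltonians.}
Like a contact vector field, an element of $\Lc$ is determined up to homotopy by
a Hamiltonian. Put
\[
M=\on{Coker}\bigl\{\gamma(\lambda,-):\Sigma\otimes\Oc(Y)\to V\otimes\Oc(Y)\bigr\},
\qquad \Hc(\nen)=M\otimes_{\Oc(Y)}A,
\]
with $V\subset M$ in degree $2$ and weight $-2$. Part (a) below is from
\cite{HRSW}.

\begin{lem}\label{lem:ham}
(a) The map $X\mapsto X(x)-\gamma(X(\theta),\theta)$ is a quasi-isomorphism
$\Lc\to\Hc(\nen)$ of complexes of $\nen\rtimes\gen$-modules.

(b) Let $\nen$ be nondegenerate, and let $\men$ be the cohomology of the complex
$\Lc$. Each $\men^i$ is finite-dimensional, and
\[
\men^{>2}=0,\qquad \men^2=V,\qquad \men^1=\Sigma,\qquad
\men^{\leq 0}=\gen\oplus\men_+,
\]
where $\men_+$ has positive weights.
\end{lem}

\pf (a) Compatibility with $D$ and with $\nen\rtimes\gen$ is checked directly.
Over $\Lambda[\theta]\otimes\CC[x]$, the module $\Lc$ is the sum of three parts,
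generated by $\on{Der}\Oc(Y)$, by the derivations
$q\partial_\theta+\gamma(q,\theta)\partial_x$, $q\in\Sigma$, and by $\partial_x$.
Filter by the degree of the coefficients. The remaining differential is, up to
constants, that of
\[
\on{Der}\Oc(Y)\longrightarrow\Sigma\otimes\Oc(Y)\longrightarrow V\otimes\Oc(Y),
\]
which is a resolution of $M$.

(b) Finite-dimensionality follows from that of the Koszul homology of $M$. The
sequence $A^{-2}\to A^{-1}\to A^0\to\CC\to0$ is exact, so
$\men^{2-i}=\on{Tor}_i^{\Oc(Y)}(M,\CC)$ for $i=0,1$. These are the spaces of
minimal generators and relations of $M$, namely $V$ and $\Sigma$. The
$\lambda$-degree is nonnegative on $\Hc(\nen)$, and also on $\Lc$ by
nondegeneracy. So a class of degree $\leq0$ has positive weight, unless its
degree and weight both vanish. A closed derivation of degree and weight $0$ has
the form $\lambda\mapsto a\lambda$, $\theta\mapsto a\theta$,
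$x\mapsto bx+c(\theta,\theta)$, and closedness means that $(a,b)\in\gen$, $c=0$.
There are no boundaries in $\lambda$-degree $0$. \qed

\paragraph{The cochain algebra.}
From now on $\nen$ is one of Examples \ref{ex:n}. Transfer the bracket to an
$L_\infty$-structure on $\men$, using a $G$-equivariant contraction $(i,p,h)$
with $hi=ph=h^2=0$. The action of $\gen$ commutes with $i,p,h$. Hence the higher
brackets, and the higher components of the $L_\infty$-map $\men\to\Lc$, vanish
when an argument lies in $\gen$. So the cochain algebra
\[
C=\bigl(S^\bu(\men^*[-1]),\delta\bigr)
\]
is a $G$-algebra, and the projection $\men\to\gen$ is a connection.

The generators of $C$ are $\xi\in V^*$ in degree $-1$, $q\in\Sigma^*$ in degree
$0$, and finitely many in each positive degree. Thus each $C^i$ is a free
$\CC[\Sigma]$-module of finite rank. Up to a nonzero factor,
\begin{equation}\label{eq:xi}
\delta\xi\equiv\gamma(q,q)\mod(\xi).
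\end{equation}
A generator dual to an element of weight $w$ and $\lambda$-degree $k$ will be
given weight $w$ and {\em ghost number} $1-k$. The weight $0$ part of $C$ is
finite-dimensional in each degree, so $H^\bu(C)=H^\bu_{GF}(\Lc)$. We write
\[
P=P_G,\qquad B=H_G(C)=H^\bu_{GF}(\Lc,\gen).
\]

\paragraph{Fields and local functionals.}
The algebra $\Lc$ consists of the polynomial sections of a translation invariant
local dg-Lie algebra on $V$. The complex of its local functionals on
$\mathbb R^d$ is the de Rham complex, shifted by $d$, with coefficients in the
reduced cochains of jets \cite{CG}. Translations are inner, so they act trivially
on cohomology. The Poincar\'e lemma then gives the usual descent isomorphism
(cf.\ \cite{Br}) with the reduced cohomology:
\begin{equation}\label{eq:descent}
H^k_{\on{loc}}\simeq\widetilde H^{d+k}_{GF}(\Lc).
\end{equation}

We need some known facts about component fields. For (a) see
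\cite[\S\S3, 5]{HRSW}. Part (b) is the standard description of the two minimal
Weyl multiplets \cite{BK,BSV,BKNT}.

\begin{prop}\label{prop:weyl}
(a) Let $\Nc\leq2$. Then $\Lc$ is equivalent to a local $L_\infty$-algebra
consisting of the gauge parameters of the Weyl multiplet in $\lambda$-degree $0$
and its fields in $\lambda$-degree $1$. Thus $\men=\scf\oplus\Wc^*$, where
$\scf=\mathfrak{sl}(4|\Nc)$ or $\mathfrak{osp}(8|2\Nc)$ is the superconformal
algebra, and $\Wc$ is the space of gauge invariant fields of the linearized
theory.

(b) Let $\Nc=1$. The $\nen$-module $\Wc$ is generated by its part of lowest
weight. As a Lorentz module, this part is $\Wc_3=S^3U_+\oplus S^3U_-$ for $d=4$
and $\Wc_2=S^2U^*$ for $d=6$. For $d=6$, the spinor in $\Sigma\otimes\Wc_2$ and
the scalar in $\Sigma\otimes\Wc_3$ have nonzero images in $\Wc_3$ and $\Wc_4$.
\end{prop}

By (a) there are no local functionals of negative degree. Together with
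\eqref{eq:descent} and Theorem \ref{thm:cartan}(a), this gives:

\begin{cor}\label{cor:low}
If $\Nc\leq2$, then $\widetilde H^i_{GF}(\Lc)=0$ and $B^i=P^i$ for $i<d$. \qed
\end{cor}

\section{Twisting by a supercharge}

\paragraph{Orbits and slices.}
The group $G$ has finitely many orbits in $Y$, cf.\ \cite{ESW}. To $Q\in Y$ we
attach a subalgebra $\nen_Q=\Sigma_Q\oplus V_Q$ of $\nen$.

For $d=6$, the element $Q$ is a map $U^*\to E$ with isotropic image, and its
orbit $O_r$ is determined by the rank $r$. Choose decompositions
$U=U_1\oplus U_0$ and $E=E_1\oplus E_0\oplus E_1^*$ such that
$Q\in U_1\otimes E_1$ is nondegenerate. Put
\[
\Sigma_Q=U_0\otimes E_0,\qquad V_Q=\Lambda^2U_0.
\]

For $d=4$, the orbit $O_{ij}$ of $Q=(Q_+,Q_-)$ is determined by the two ranks.
Choose $U_\pm=U_{\pm,1}\oplus U_{\pm,0}$ and $E=E_1\oplus E_0\oplus E_2$ such
that $Q_+\in U_{+,1}\otimes E_1$ and $Q_-\in U_{-,1}\otimes E_2^*$ are
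nondegenerate. Put
\[
\Sigma_Q=(U_{+,0}\otimes E_0)\oplus(U_{-,0}\otimes E_0^*),\qquad
V_Q=U_{+,0}\otimes U_{-,0}.
\]

Let $L\subset G$ be the subgroup preserving $Q$ and the decompositions. It is a
connected Levi subgroup of the stabilizer of $Q$. In both cases there are
$L$-stable splittings
\[
\Sigma=\gen Q\oplus\Sigma_Q\oplus\Sigma',\qquad V=V_Q\oplus V',
\]
such that $\gamma(Q,-)$ kills $\gen Q\oplus\Sigma_Q$ and maps $\Sigma'$
isomorphically to $V'$. The affine space $\Pi=Q+\Sigma_Q+\Sigma'$ is a
transversal slice to the orbit.

The center of $\len=\on{Lie}L$ contains an element $\tau$ which acts by $1$ on
$\Sigma_Q$ and by $2$ on $V$ and $\Sigma'$. On $\nen$ it is induced by $1$ on $U$
or $U_\pm$, and by $-1,0,1$ on the three summands of $E$. Its flow contracts
$\Pi$ to $Q$.

We call $Q$ {\em topological} if $V_Q=0$. Such $Q$ form a smooth open subset
$\Yt\subset Y$. For the other $Q$ the algebra $\nen_Q$ is nondegenerate. We write
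$\gen_Q,\men_Q,Y_Q,M_Q$ for the objects attached to $\nen_Q$, and put
\[
m=\dim\Sigma_Q,\qquad n=\dim V_Q,\qquad \len'=\on{Ker}(\len\to\gen_Q).
\]

We have $m=2(4-r)(\Nc-r)$, $n=\binom{4-r}{2}$ for $O_r$, and
$m=(4-i-j)(\Nc-i-j)$, $n=(2-i)(2-j)$ for $O_{ij}$. So the non-topological orbits
with $m\leq 2n$ are the following:
\begin{equation}\label{eq:list}
\begin{array}{c|c|c|c}
&\Nc=1&\Nc=2&\Nc=3\\ \hline
d=6& O_0,\ O_1& O_1,\ O_2&\text{none}\\
d=4& O_{00},\ O_{10},\ O_{01}& O_{00},\ O_{10},\ O_{01},\ O_{11}&O_{11}
\end{array}
\end{equation}
There are none for $\Nc\geq4$. For the orbits in this list, $\len\to\gen_Q$ is
surjective. For $Q\neq0$ this is seen from the fact that $\gen_Q$ preserves
$Y_Q$, which is a point, a pair of complementary subspaces, or the cone over
$\PP^2\times\PP^1$.

\paragraph{The twisted complex.}
Let $\Lc^Q$ be $\Lc$ with the differential $[D+Q,-]$. The next lemma is a case of
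the principle that twisting commutes with the pure spinor construction
\cite{SW,HRSW}. We need only its linear form.

\begin{lem}\label{lem:twist}
The cohomology of $\Lc^Q$ is isomorphic to $\men_Q$. The isomorphism is
compatible with the actions of $L$ and $V_Q$, and with the maps from $\len$. In
particular, $\Lc^Q$ is acyclic if $Q$ is topological.
\end{lem}

\pf By Lemma \ref{lem:ham}(a) and the weight filtration, we may replace $\Lc^Q$
by $\Hc(\nen)$ with the differential
\[
\theta\mapsto\lambda-Q,\qquad x\mapsto\gamma(\lambda+Q,\theta).
\]
Its cohomology is killed by $\lambda-Q$, so we may localize at $\lambda=Q$.

Since $M$ is equivariant and $G\times\Pi\to\Sigma$ is smooth at $(1,Q)$, the
equations of $\Pi$ form an $M$-regular sequence. Therefore the cohomology does
not change if we restrict $\lambda$ to $\Pi$ and $\theta$ to
$\Sigma_Q\oplus\Sigma'$. Write $\lambda=Q+\lambda_0+\lambda'$,
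$\theta=\theta_0+\theta'$, $x=x_0+x'$ according to our splittings. Then
\[
\gamma(\lambda,\lambda)=\gamma(\lambda_0,\lambda_0)+
\gamma(2Q+2\lambda_0+\lambda',\lambda').
\]
Near $Q$ the $V'$-component generates the ideal $(\lambda')$. So
$Y\cap\Pi=Q+Y_Q$ there, as schemes. On this scheme, $\Sigma$ is spanned by
$\gen\lambda$, $\Sigma_Q$ and $\Sigma'$. The map $\gamma(\lambda,-)$ kills the
first, equals $\gamma(\lambda_0,-)$ on the second, and takes the third onto a
complement to $V_Q$. Hence $M$ restricts to $M_Q$.

Now $\theta'$ is closed, and the differential of $x'$ is an invertible matrix
times $\theta'$. So we may also put $x'=\theta'=0$. What remains is
$\Hc(\nen_Q)$, localized at $\lambda_0=0$. All the maps used have the stated
compatibilities. \qed

\vskip .2cm

Twisting the $L_\infty$-map $\men\to\Lc$ by $Q$ gives an $L_\infty$-map
$\men^Q\to\Lc^Q$. The sums involved are finite, since $Q$ has weight $-1$ and
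weights are bounded below. By the weight filtration, this map is again a
quasi-isomorphism. The linear part of $\delta$ at the point $q=Q$ is dual to the
differential of $\men^Q$. Thus Lemma \ref{lem:twist} describes the tangent
complex of $C$ at $Q$.

\section{A Hartogs theorem for supercharges}

\paragraph{Cohomology with supports.}
Being a derivation, $\delta$ extends to the localizations of $C$ at elements of
$\CC[\Sigma]$. Let $Z\subset\Sigma$ be closed and $G$-stable. Choose equations of
$Z$ which are eigenvectors of $T$ and are permuted by $N(T)$ up to scalars. The
corresponding augmented \v Cech complex $R\Gamma_ZC$ is an $N(T)$-complex. For a
locally closed $Z=Z_1\setminus Z_2$ we take the cone of
$R\Gamma_{Z_2}C\to R\Gamma_{Z_1}C$. Put
\[
H_Z=H_{N(T)}(R\Gamma_ZC).
\]
By Theorem \ref{thm:cartan}, this $P$-module does not depend on the choices, and
$H_\Sigma=B$. For $Z'$ closed in $Z$ there is an exact sequence of $P$-modules
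\begin{equation}\label{eq:les}
\cdots\to H^i_{Z'}\to H^i_Z\to H^i_{Z\setminus Z'}
\overset{\res}{\longrightarrow}H^{i+1}_{Z'}\to\cdots.
\end{equation}

Filter $C$ by the total degree in the generators of positive degree. By
\eqref{eq:xi}, the associated graded differential is the Koszul differential of
the functions $\gamma(q,q)$. So $C$ is acyclic away from $Y$, and $B=H_Y$.

\paragraph{The contribution of an orbit.}
For a nondegenerate supertranslation algebra put
\[
F=S^\bu\Sigma\otimes\Lambda^\bu V,\qquad \beta=\det V\otimes\det\Sigma^*,\qquad
J(\nen)=\on{Hom}_\gen\bigl(\beta,\,F\otimes S^\bu(\men_+^*[-1])\bigr).
\]
An element with $k$ factors in $F$ and ghost number $g$ is given degree
$\dim V-k+g$. The local cohomology of $\CC[\Sigma]$ at $0$ is
$\det\Sigma\otimes S^\bu\Sigma$, in degree $\dim\Sigma$, and
$\Lambda^\bu V^*=\det V^*\otimes\Lambda^\bu V$. So $J(\nen)$ is the space of
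basic ``polar parts'' of cochains at the origin.

\begin{thm}\label{thm:hartogs}
(a) The complex $R\Gamma_{\Yt}C$ computes $H^\bu(\Yt,\CC)$, and
$H_{\Yt}=H^\bu_G(\Yt,\CC)$.

\vskip .1cm
\noindent Let now $O$ be the orbit of a non-topological $Q$.

(b) If $m>2n$, then $R\Gamma_OC$ is acyclic and $H_O=0$.

(c) If $m\leq2n$, there is a spectral sequence
\[
S^\bu(\len'^*)^{\len'}\otimes J(\nen_Q)\ \Rightarrow\ H_O,
\]
on whose first page $P$ acts by restriction to $\len'$.

(d) If $m=0$, then $H_O$ is the quotient of $P_L$ by the monomials in the Chern
classes $c_i(V_Q)$ of cohomological degree $>2n$.
\end{thm}

\pf The inclusion $\CC[\Sigma]\subset C^0$ extends to a map of $G$-algebras
$\Omega^\bu(\Sigma)\to C$.

(a) Near $\Yt$ the functions $\gamma(q,q)$ have independent differentials. By the
filtration above, $C$ is there quasi-isomorphic to $C'=C/(\xi,\delta\xi)$. This
algebra is freely generated over $\Oc_Y$ by the generators of positive degree.
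Filter it by the number of such generators. The associated graded is the
symmetric algebra of a complex of vector bundles. Its fiber at $Q$ is dual to
$(\men^Q)^{\leq0}$, which is a resolution of $T_QY$ because $\men^Q$ is acyclic.
So $\Omega^\bu_Y\to C'$ is a quasi-isomorphism on $\Yt$. It respects the
contractions, and (a) follows from the algebraic de Rham theorem.

\vskip .2cm

We prove (b)--(d) in three steps.

\vskip .1cm

{\em Step 1: passage to the slice.} Consider the affine variety $X=G\times_L\Pi$
and the map $\pi:X\to\Sigma$. Since $\tau$ contracts $\Pi$ to $Q$, the map $\pi$
is smooth and $\pi^{-1}(\overline O)=G/L$. Let $c$ be the codimension of $O$ in
$\Sigma$, and put
\[
C_X=\Omega^\bu(X)\otimes_{\Omega^\bu(\Sigma)}C,\qquad
C_\Pi=\Omega^\bu(\Pi)\otimes_{\Omega^\bu(\Sigma)}C.
\]
We claim that $R\Gamma_OC\to R\Gamma_{G/L}C_X$ is a quasi-isomorphism. The
filtration by $C^{\geq p}$ reduces this to the same claim for
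$R\Gamma_O\Oc_\Sigma\to R\Gamma_{G/L}\Omega^\bu_{X/\Sigma}$. The local cohomology
sheaf of $\Oc_\Sigma$ along $O$ sits in degree $c$. It is filtered by the order
of the pole, with quotients vector bundles on $O$. By flat base change, it
remains to see that the relative de Rham cohomology of $G/L\to O$ is $\Oc_O$.
This holds because the fibers of this bundle are affine spaces.

The local cohomology of $C_X$ along $G/L$ also sits in degree $c$, and it is a
$G$-complex. By Theorem \ref{thm:cartan}(b,c), the module $H_O$ is the cohomology
of its $G$-basic part, shifted by $c$. A $G$-algebra is the same as an algebra
with a coaction of $\Omega^\bu(G)$. This coaction identifies $C_X$ with the
$L$-basic part of $\Omega^\bu(G)\otimes C_\Pi$. Therefore $H_O$ is the cohomology
of
\begin{equation}\label{eq:slice}
\bigl(H^c_{\{Q\}}(\Pi,\Oc)\otimes_{\CC[\Pi]}C_\Pi\bigr)_{L\text{-basic}}\,[-c],
\end{equation}
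and $P$ acts through $P_L$.

\vskip .1cm

{\em Step 2: linearization.} The tangent complex of $C_\Pi$ at $Q$ is a
subcomplex $\sen\subset\men^Q$ containing $\len$. The quotient $\men^Q/\sen$ is
the acyclic complex $\gen Q\to\gen Q$, so $\sen$ has cohomology $\men_Q$.

Completion at $Q$ does not affect \eqref{eq:slice}. After completion, the
horizontal part of $C_\Pi$ is freely generated by $(\sen/\len)^*[-1]$. Filter
\eqref{eq:slice} by the polynomial degree in these generators, counting poles
negatively. The filtration is exhaustive, and in each cohomological degree the
polynomial degree is bounded above. So the spectral sequence converges. Its
initial differential is induced by that of $\sen/\len$.

Split $\sen/\len$ equivariantly into its cohomology and acyclic two-term pieces.
There is no piece in degrees $(0,1)$, because $H^1(\sen)\simeq\Sigma_Q$ has the
dimension of the whole kernel of $\sen^1\to\sen^2$. The piece $\Sigma'\to V'$
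contributes the local cohomology of the Koszul resolution of a point. This is
$\CC$, in degree $0$. The other pieces contribute symmetric algebras of acyclic
complexes, so again $\CC$. Finally,
\[
H^\bu(\sen/\len)=V_Q\oplus\Sigma_Q\oplus\men_{Q,+}\oplus\mathfrak c\oplus\len'[1],
\qquad \mathfrak c=\on{Coker}(\len\to\gen_Q).
\]
So the first page is
\[
\on{Hom}_L\bigl(\beta_Q,\ S^\bu(\len'^*)\otimes\Lambda^\bu(\mathfrak c^*)\otimes
F_Q\otimes S^\bu(\men_{Q,+}^*[-1])\bigr).
\]

The element $\tau$ acts by $2n-m$ on $\beta_Q$, and with nonnegative eigenvalues
on the target. So $H_O=0$ if $m>2n$. Then the $G$-complex of Step 1 is acyclic,
since its lowest nonzero cohomology would survive in Theorem
\ref{thm:cartan}(a). This proves (b).

If $m\leq2n$, then $\mathfrak c=0$. The linear term of the curvature of an
$L$-connection induces the boundary map $H^{-1}(\sen/\len)\to\len'$. This proves
(c).

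\vskip .1cm

{\em Step 3: the case $m=0$.} Now $\men_Q=W_n$ and $\len=\len'\oplus\gl(V_Q)$.
Take as the connection an equivariant projection $\men^0\to\len$ whose
$\gl(V_Q)$-component kills the boundaries of $\men^Q$. Then the
$\gl(V_Q)$-component of the curvature has no linear term. On the first page its
quadratic term is given by the action of $V_Q$ on $W_n$. So it is the curvature
of \S1.

By Theorem \ref{thm:GF}, the first page has a basis of products $f\mu$. Here $f$
runs over a homogeneous basis of $S^\bu(\len'^*)^{\len'}$, and $\mu$ over the
Chern monomials of degree $\leq2n$. All degrees are even, so these products form
a basis of $H_O$. The filtration of $f\mu$ is $\frac12\deg f+\deg\mu$. If
$\deg f\mu>2n$, this is less than $\deg f\mu$. But the filtration of a Chern
monomial is at least its degree. Hence the Chern monomials of degree $>2n$ vanish
in $H_O$. \qed

\begin{cor}\label{cor:crit}
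For the orbits in \eqref{eq:list} with $m=2n$, we have
$H_O\simeq S^\bu(\len'^*)^{\len'}[-n]$ as $P$-modules.
\end{cor}

\pf In each of the three cases $\beta_Q$ is trivial. So $J(\nen_Q)$ is
one-dimensional, of degree $n$, and the filtration has a single step in each
degree. \qed

\section{The cohomology in dimensions 4 and 6}

\paragraph{Statement of the results.}

\begin{thm}\label{thm:main}
(a) If $d=4$, $\Nc\geq4$, or $d=6$, $\Nc\geq3$, then
$H^\bu_{GF}(\Lc)=H^\bu(\Yt,\CC)$ and $B=H^\bu_G(\Yt,\CC)$.

(b) In the other five cases $H^\bu_{GF}(\Lc)$ is finite-dimensional,
$\widetilde H^i_{GF}(\Lc)=0$ for $i<d$, and $B$ vanishes in odd degrees. We have
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{cc|c|c|l}
d&\Nc&\dim H^d_{GF}&\dim H^{d+1}_{GF}&\sum_k z^k\dim B^{2k}\\ \hline
6&1&2&4&\frac{1+2z^2+3z^3+z^5}{1-z}\\
6&2&1&2&\frac1{(1-z)^2(1-z^2)}-\frac z{1-z}\\
4&1&1&3&\frac{2(1+z+2z^2)}{1-z}-(1+2z+2z^2+z^3)\\
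4&2&1&3&\frac2{(1-z)(1-z^2)^2}+\frac{1+z}{(1-z)^2}-\frac{2(1+z)}{1-z}+z\\
4&3&1&1&\frac2{(1-z)^2(1-z^2)^2}-\frac1{(1-z)^2}
\end{array}
\]
\end{thm}

Let $d=6$, $\Nc\leq2$, and let $K=SL(U)\times Sp(E)$ be the product of the spin
group and the R-symmetry group. Since $P^2_K=0$, Corollary \ref{cor:low} shows
that the spectral sequence of Theorem \ref{thm:cartan}(a) for $K$ has a
transgression
\[
I:H^7_{GF}(\Lc)\longrightarrow P^8_K.
\]
It assigns to an anomaly its {\em anomaly polynomial}. Let $p_1,p_2\in P_K$ be
the Pontryagin classes of $V$, and $e=c_3(U)$ its Euler class. For $\Nc=2$ let
$R\subset\Lambda^2E$ be the five-dimensional representation.

\begin{thm}\label{thm:poly}
The map $I$ is injective. For supersymmetry $(1,0)$ it is bijective. For $(2,0)$
its image is spanned by
\[
p_2(R)\qquad\text{and}\qquad p_2(R)-p_2+\tfrac14\bigl(p_1-p_1(R)\bigr)^2.
\]
\end{thm}

An anomaly can also be restricted to the conformal algebra $\so_8\subset\Lc$. The
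space $H^7(\so_8)$ has a basis of two classes, which transgress to the second
Pontryagin polynomial and to the Pfaffian. We normalize the Pfaffian so that its
restriction to $\gl(U)\subset\so_8$ is $\on{Pf}=\frac12c_1(U)\,e$.

\begin{thm}\label{thm:a}
Consider the $(1,0)$ anomaly with polynomial
\[
\alpha_1c_2(E)^2+\alpha_2c_2(E)p_1+\alpha_3p_1^2+\alpha_4p_2.
\]
In its restriction to $\so_8$ the Pfaffian class has coefficient $-7a$, where
\[
a=\tfrac{16}7(\alpha_1-\alpha_2+\alpha_3)+\tfrac67\alpha_4.
\]
\end{thm}

\paragraph{Field theory interpretation.}
For $\Nc\leq2$ there are no local functionals of degree $-1$. So by
\eqref{eq:descent} the space $H^d_{GF}$ consists exactly of the gauge invariant
local functionals of the fields, modulo total derivatives and constants. The
second row of the table thus says that $(2,0)$ conformal supergravity has a
nonzero action, invariant to all orders in the fields and unique up to a factor.

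The second polynomial in Theorem \ref{thm:poly} is $48$ times the anomaly of one
M5-brane, and the first is the correction which appears for several branes
\cite{HMM}. So this form of the anomaly is forced by the symmetry alone.
Injectivity of $I$ implies that all Weyl anomaly coefficients are universal
linear functions of the anomaly polynomial. The Pfaffian class is the type A Weyl
anomaly, the one visible on conformally flat backgrounds \cite{DeS,Bou}. Theorem
\ref{thm:a} computes the corresponding linear function and recovers the formula
of \cite{CDI1}.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:poly} and \ref{thm:a}}

Part (a) of Theorem \ref{thm:main} follows from Theorem \ref{thm:hartogs}(a,b)
and the list \eqref{eq:list}. In the other cases Theorem \ref{thm:hartogs} shows
that $B$ is finitely generated over $P$. So $\on{Tor}^P(B,\CC)$ is
finite-dimensional, and hence so is $H^\bu_{GF}(\Lc)$. It remains to assemble the
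contributions of the orbits in \eqref{eq:list}. For $d=6$ we put $\sigma=c_1(U)$,
so that $P=P_K[\sigma]$.

\paragraph{The origin for minimal supersymmetry.}

\begin{lem}\label{lem:origin}
Let $\Nc=1$. The $P$-module $H_{\{0\}}$ is generated by one class $\epsilon$ of
degree $d-3$. For $d=6$ it has the basis $\sigma^k\epsilon$, $0\leq k\leq3$. For
$d=4$ it has dimensions $1,2,2,1$ in degrees $1,3,5,7$, and vanishes otherwise.
The same module is obtained if $\men$ is replaced by $\scf$.
\end{lem}

\pf Here the complex \eqref{eq:slice} is $J(\nen)$. The character $\beta$ is
$\det U$ or $\det U_+\otimes\det U_-$, and has weight $4$. The part of $\scf$ of
positive weight is $\Sigma^*\oplus V^*$. Therefore
\[
J(\nen)=\on{Hom}_G(\beta,\ F\otimes F\otimes S^\bu\Wc).
\]
We grade $F$ by giving $\Sigma$ and $V$ the weights $1$ and $2$.

The terms involving $\Wc$ form a subcomplex, and the quotient is the complex for
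$\scf$. We show that this subcomplex is acyclic, using Proposition
\ref{prop:weyl}(b). For $d=4$ it is zero, since $\Sigma\otimes\Wc_3$ contains no
Lorentz scalar. For $d=6$ there are no $K$-invariants in $S^2\Wc_2$ or in
$F_2\otimes\Wc_2$. There is one in each of
\[
F_1\otimes F_0\otimes\Wc_3,\qquad \Wc_4,\qquad F_1\otimes F_1\otimes\Wc_2,\qquad
F_0\otimes F_1\otimes\Wc_3,
\]
of degrees $5,6,6,7$. The components of $\delta$ from the first to the second,
and from the third to the fourth, are given by the action of $\Sigma$ on $\Wc$.
They are nonzero, so the subcomplex is acyclic.

Filter $\on{Hom}_G(\beta,F\otimes F)$ by the weight of the second factor. On the
associated graded, the first factor is the chain complex of $\nen$ and the second
is the cochain complex of $\Sigma^*\oplus V^*$. In either factor $F_2$ has
cohomology $S^2U\otimes S^2E$ for $d=6$, and $S^2U_+\oplus S^2U_-$ for $d=4$. The
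tensor square of this module does not contain $\beta$. So $F_2\otimes F_2$
contributes nothing.

In the other summands, the Pieri rule shows that $\beta$ occurs only in the terms
with two factors $\Sigma$ and one factor $V$. It occurs once in $F_4$. It occurs
once in $F_3\otimes F_1$ if $d=6$, and twice if $d=4$. The summands
$F_4\otimes F_0$, $F_3\otimes F_1$, $F_1\otimes F_3$, $F_0\otimes F_4$ thus give
classes of degrees $d-3$, $d-1$, $d+1$, $d+3$. These are all odd, so they
survive. Let $\epsilon$ and $\epsilon'$ be the first and the last.

The invariant form of $\scf$ identifies $P^2$ with the center of $\gen$. The
curvature form of a central element $\zeta$ is, up to sign,
$f_\zeta(v,w)=([\zeta,v],w)$. It acts on $F\otimes F$ by moving one factor from
the first copy of $F$ to the second, multiplied by $\pm$ the eigenvalue of
$\zeta$ on this factor. Hence
\[
f_\zeta^3\,\epsilon=\pm6\,\zeta_1\zeta_2\zeta_3\,\epsilon',
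\]
where the $\zeta_i$ are the eigenvalues on the three factors of $\epsilon$. For
$d=6$ they are proportional to $1,1,2$, so $\sigma^3\epsilon\neq0$. For $d=4$
they are $\zeta_+$, $\zeta_-$, $\zeta_++\zeta_-$. This binary cubic is not a
cube, so the pairing $P^2\otimes S^2(P^2)\to\CC\epsilon'$ has rank $2$. Thus
$\epsilon$ generates degrees $3$ and $5$ as well. \qed

\paragraph{Dimension 6.}
Let $\Nc=1$. By Theorem \ref{thm:hartogs}(d),
\[
H_{O_1}=\CC[\sigma]\otimes\bigl(\CC[c_1,c_2,c_3]/(\text{degree}>6)\bigr).
\]
Since $B^3=0$, the class $\epsilon$ is a residue in \eqref{eq:les}. By Lemma
\ref{lem:origin} the residue map is then surjective, and we get
\begin{equation}\label{eq:10}
0\to B\to H_{O_1}\to\bigl(\CC[\sigma]/(\sigma^4)\bigr)[-2]\to0.
\end{equation}

Let $\Nc=2$. The origin is removable. For $O_1$ we have $\len'=\gl(U_1)$, so
$H_{O_1}=\CC[\sigma][-3]$ by Corollary \ref{cor:crit}. For $O_2$ we have
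$L=GL(U_1)\times GL(U_0)$ and $n=1$, so
\[
H_{O_2}=\CC[\sigma,y,s_0,s_1]/(y^2),\qquad y=c_1(U_0),\quad s_i=c_2(U_i).
\]
Again $B^3=0$ makes the residue map surjective:
\begin{equation}\label{eq:20}
0\to B\to H_{O_2}\to\CC[\sigma][-2]\to0.
\end{equation}

This gives the two series in the table. In both cases $\sigma$ is not a zero
divisor in $B$. So $H_K(C)=\overline B:=B/\sigma B$, which is even. The spectral
sequence for $K$ now gives
\[
H^6_{GF}=\overline B{}^6/P^6_K,\qquad
I:H^7_{GF}\overset\sim\longrightarrow\on{Ker}(P^8_K\to\overline B{}^8).
\]
Here $P_K^6=\CC e$. For $\Nc=1$ the series of $\overline B$ is
$1+2z^2+3z^3+z^5$. So $\dim H^6_{GF}=2$, and $H^7_{GF}=P^8_K$ has dimension $4$.

For $\Nc=2$, the sequence \eqref{eq:20} identifies $\overline B$ with the sum of
the components of $\CC[y,s_0,s_1]/(y^2)$ of degree $\neq2$. So
$\dim H^6_{GF}=2-1=1$. The map $P^8_K\to\overline B{}^8$ is the restriction to
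$SL(U_1)\times SL(U_0)$. If $\pm u$, $\pm v$ are the weights of $U_1$, $U_0$, it
is given by
\[
p_1\mapsto2u^2+2v^2,\quad p_2\mapsto(u^2-v^2)^2,\quad p_1(R)\mapsto4u^2,\quad
p_2(R)\mapsto0.
\]
This is a surjection from dimension $5$ to dimension $3$, and it kills the two
polynomials of Theorem \ref{thm:poly}. That theorem is proved, and so is Theorem
\ref{thm:main} for $d=6$.

\paragraph{The $a$-anomaly.}
The proof of Theorem \ref{thm:hartogs}(d) applies to the cochains of
$\scf=\mathfrak{osp}(8|2)$. The role of $W_3$ is played by the cohomology of
$[Q,-]$ on $\scf$, which is $\mathfrak{sl}_4=V_Q\oplus\gl_3\oplus V_Q^*$, see
\cite{DuS}. Its relative cochains form the ring $H^\bu(\PP^3)$. So
\[
H_{O_1}(\scf)=\CC[s,h]/(h^4),\qquad s=\sigma/4,\qquad c(V_Q)=(1+h)^4.
\]
By Lemma \ref{lem:origin} and \eqref{eq:10}, the residue map for $\scf$ is
surjective too. Hence $H^\bu(\scf,\gen)$ embeds into this ring, and has dimension
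$3$ in degree $6$.

Write the weights of $U$ as $s+y_i$, with $y_4$ corresponding to $U_1$, and put
$\pi_k=\sum y_i^k$. Then $p_1=\pi_2$, $e=\pi_3/3$ and $p_2=\pi_4-\pi_2^2/4$. The
weights of $V_Q$ are $2s-y_4-y_i$, $i\leq3$, and their $k$th power sum is $4h^k$
for $k\geq1$. It follows that $y_4=3s-2h$ and
\[
\pi_k=4(h-s)^k-(2h-s)^k+(3s-2h)^k,\qquad c_2(E)=-(4s-2h)^2.
\]
In particular $s^3$, $sp_1$, $e$ are independent, so $P^6\to H^6(\scf,\gen)$ is
onto. Modulo $s^2$ we find
\[
p_1\equiv-c_2(E)\equiv4h^2-16hs,\quad p_1^2\equiv-128h^3s,\quad
p_2\equiv-48h^3s,\quad \on{Pf}\equiv-8h^3s.
\]
So the polynomial $I(\omega)$ of an anomaly $\omega$ is congruent to
$7a\on{Pf}$.

By the definition of $I$, a cocycle representing $\omega$ extends to an element
of the Cartan complex of $G$ with differential $I(\omega)+\sigma\varphi$, where
$\varphi$ is closed of degree $6$. On $\scf$ the cocycle $\varphi$ is
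cohomologous to an element of $P^6=\CC e\oplus\sigma P^4$. So $\omega|_{\scf}$
transgresses to a polynomial
\[
\Phi\equiv I(\omega)+k\on{Pf}\mod\sigma^2,\qquad k\in\CC.
\]
This polynomial vanishes in $H_{O_1}(\scf)$, which gives $k=-7a$.

Finally, $\Phi|_{\gl(U)}$ is the transgression of $\omega|_{\so_8}$, modulo
multiples of the quadratic Casimir of $\so_8$. These multiples and the second
Pontryagin polynomial are even in $\sigma$. Therefore $k$ is the coefficient of
the Pfaffian class. Theorem \ref{thm:a} is proved. \qed

\paragraph{Dimension 4.}
Write $c(U_+)=1+a_1+a_2$ and $c(U_-)=1+b_1+b_2$. We have $\dim P^2=2$. For
$\Nc=1,2,3$, respectively, $\dim P^4=5,6,6$ and $\dim P^6=8,10,11$.

In each case we shall verify that $B$ is even with the stated series, and that
\begin{equation}\label{eq:gen}
B^6=P^6\cdot1+P^2\cdot B^4.
\end{equation}
Together with the vanishing below degree $4$, this suffices. Indeed, in the
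spectral sequence of Theorem \ref{thm:cartan}(a) the space $H^4_{GF}$ survives,
while $H^5_{GF}$ cancels entirely against $P^6$ and $P^2\otimes H^4_{GF}$. What
remains of these two is the right side of \eqref{eq:gen}. Hence
\[
\dim H^4_{GF}=\dim B^4-\dim P^4,\qquad
\dim H^5_{GF}=\dim P^6+2\dim H^4_{GF}-\dim B^6.
\]
The series give $\dim B^4=6,7,7$ and $\dim B^6=7,9,12$, and the table follows.

\vskip .2cm

{\em The case $\Nc=1$.} By Theorem \ref{thm:hartogs}(d), $H_{O_{10}}=P/I_+$, where
\[
I_+=(a_2,\,c_1^3,\,c_1c_2,\,c_2^2),\qquad c_1=2a_1+b_1,\quad
c_2=a_1^2+a_1b_1+b_2.
\]
Symmetrically, $H_{O_{01}}=P/I_-$. Since $B^1=0$, Lemma \ref{lem:origin} shows
that $B$ is the kernel of a surjection $P/I_+\oplus P/I_-\to H_{\{0\}}[1]$. This
gives the series, and $B^6$ has codimension $1$.

The cokernel of $P\to P/I_+\oplus P/I_-$ is $P/(I_++I_-)$. The ideal $I_++I_-$
contains $a_2$, $b_2$ and the three independent cubics
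\[
(2a_1+b_1)^3,\qquad a_1(a_1+b_1)(2a_1+b_1),\qquad b_1(a_1+b_1)(a_1+2b_1).
\]
So the cokernel has dimension $\leq1$ in degree $6$, and $B^6=P^6\cdot1$.

\vskip .2cm

{\em The case $\Nc=3$.} Here $\Yt=Y_+\sqcup Y_-$, where $Q_\pm$ has rank $2$ on
$Y_\pm$. Each $Y_\pm$ is a vector bundle over an orbit with
$L=GL(U_+)\times GL(U_-)$. So
\[
H_{Y_\pm}=P/I_\pm=\CC[a_1,a_2,b_1,b_2],
\]
with $c_2(E)=a_2-a_1^2$ on $Y_+$ and $c_2(E)=b_2-b_1^2$ on $Y_-$. The only other
contribution comes from $O_{11}$. There $\len'$ is abelian with coordinates
$a_1,b_1$, so $H_{O_{11}}=\CC[a_1,b_1][-1]$.

A cocycle of degree $0$ in $C$ defines a regular function on $Y$. Since the
closures of $Y_\pm$ meet, the class $(1,0)\in H^0_{\Yt}$ does not come from
$B^0$. So it has a nonzero residue, and the residue map is surjective. This gives
the series. The map $P\to B$ is injective in degrees $\leq4$ and bijective in
degrees $<4$. By Theorem \ref{thm:cartan}(a), $\widetilde H^i_{GF}=0$ for $i<4$.

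Finally, $B/P\cdot1$ is the kernel of $P/(I_++I_-)\to\CC[a_1,b_1]$. The source is
generated as a ring by $a_1,b_1,a_2$. So the kernel is generated in degree $4$,
and \eqref{eq:gen} holds.

\vskip .2cm

{\em The case $\Nc=2$.} Write $H_{ij}$ for $H_{O_{ij}}$. The three open orbits
give
\[
H_{20}=\CC[b_1,a_2,b_2],\qquad H_{11}=\CC[a_1,b_1,y]/(y^2),\qquad
H_{02}=\CC[a_1,a_2,b_2].
\]
Here $a_1=0$ in $H_{20}$, $b_1=0$ in $H_{02}$, and $y=c_1(V_Q)$. On $O_{11}$ the
lines $E_1^*$, $E_2$, $U_{\pm,1}$ all have Chern class $(a_1+b_1-y)/2$. So in
$H_{11}$ we have
\begin{equation}\label{eq:11}
4a_2=a_1^2-b_1^2+2b_1y,\qquad 4b_2=b_1^2-a_1^2+2a_1y.
\end{equation}
In particular, $P\to H_{11}$ is onto in degrees $\geq4$. By Corollary
\ref{cor:crit}, $H_{00}=\CC[-4]$.

For $O_{10}$ we have $\Sigma_Q=\ell\oplus W$ and $V_Q=\ell\otimes W$, with
$\dim\ell=1$, $\dim W=2$. The module $M_Q$ is the cokernel of the tautological
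injection $\ell\otimes\CC[W]\to V_Q\otimes\CC[W]$. Taking Koszul homology, we get
\[
\men_Q=(V_Q\oplus\ell)\otimes\Lambda^\bu\ell^*\otimes S^\bu V_Q^*,
\]
all in $\lambda$-degree $0$. The character $\beta_Q=\ell$ has weight $1$. It
occurs once in $\Sigma_Q$ and once in $\men_{Q,+}^*$. So $J(\nen_Q)$ has a basis
of two elements, of degrees $1$ and $3$. On the line $\len'$ we have $a_1=0$,
$b_1\neq0$. By Theorem \ref{thm:hartogs}(c), $H_{10}$ is free on generators of
degrees $1$ and $3$, both over $\CC[b_1]$ and over $\CC[a_1+b_1]$. The same holds
for $H_{01}$ with $a_1$ and $b_1$ exchanged.

Let $Z\subset Y$ be the complement of the open orbits. We have $H_Z^2=0$,
$\dim H^2_{Y\setminus Z}=5$, $\dim B^2=2$ and $B^3=0$. So $\dim H^3_Z=3$ by
\eqref{eq:les}. It follows that the map $H_{10}\oplus H_{01}\to H_{00}[1]$ is
onto, and $H_Z$ is its kernel.

Let $\res_+$ and $\res_-$ be the components of
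$\res:H_{Y\setminus Z}\to H_Z[1]$ in $H_{10}$ and $H_{01}$. The first vanishes on
$H_{02}$, as $O_{10}$ does not meet the closure of $O_{02}$. In degree $0$ the
map $\res$ is onto and kills the unit. So
\[
\epsilon_+:=\res_+(1_{11})=-\res_+(1_{20})\neq0,\qquad a_1\epsilon_+=0,
\]
and similarly for $\epsilon_-$. The space $H^2_{Y\setminus Z}$ is spanned by $y$
and $P^2H^0_{Y\setminus Z}$. The latter maps to the span of $b_1\epsilon_+$ and
$a_1\epsilon_-$. Since $\res$ has rank $3$ in degree $2$, the symmetry exchanging
$U_+$ and $U_-$ shows that $\res_+(y)\notin\CC b_1\epsilon_+$. So $\epsilon_+$
and $\res_+(y)$ form a basis of $H_{10}$ over $\CC[b_1]$. By \eqref{eq:11},
$(a_1+b_1)\res_+(y)$ lies in $P\epsilon_+$ and is killed by $a_1$. Hence
$a_1\res_+(y)=0$.

Thus $\res_\pm$ identify $H_{10}[1]$ with $H_{11}/(a_1)$, and $H_{01}[1]$ with
$H_{11}/(b_1)$. The map from $H_{11}$ to the sum of these quotients is onto in
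degrees $\geq4$. So $\res$ is surjective in all degrees, and $B$ is its kernel.
This gives the series.

Since $P^6\to H^6_{11}$ is onto, $B^6$ is spanned by $P^6\cdot1$ and by the
kernels of $\res_+$ on $H_{20}$ and of $\res_-$ on $H_{02}$. By \eqref{eq:11},
the map $\res_+:H_{20}\to H_{10}[1]$ is onto in degrees $\geq4$. So its kernel
has dimension $3-2=1$ in each of the degrees $4$ and $6$, and multiplication by
$b_1$ takes the first onto the second. The same holds for $\res_-$, which proves
\eqref{eq:gen}. Theorem \ref{thm:main} is proved. \qed

\end{document}
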